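# The bouncing singularity of the charged OPE: exponent, amplitude and the inner horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čeplak, Liu, Parnachev and Valach conjectured that the stress-tensor and current sector of a holographic two-point function at finite charge diverges as $(\tau_c-\tau)^{-(2\Delta-b)}$, where $\tau_c$ is the time shift of a geodesic bouncing off the timelike singularity. We prove this in four boundary dimensions for every charge, including extremal and super-extremal values. The exponent is $b=9/5$ for every nonzero charge and $b=2$ at zero charge. At nonzero charge $q$, the amplitude is independent of the mass and proportional to $q^{3/5}$. Its coefficient is a moment of the Stokes multiplier of the cubic oscillator, which we show is positive. We also find the function that interpolates between the neutral and charged laws. Its growth produces the non-analytic contribution of the inner horizon to $\tau_c$.

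## 1 Introduction and summary

Null geodesics that reflect off a black hole singularity leave traces in analytically continued boundary correlators [1,2]. For a neutral black brane, the trace can be seen in the operator product expansion (OPE), whose stress-tensor sector stops converging at the complex time shift of the geodesic [3].

Reference [4] extended this to the charged brane

$$ds^2=r^2f\,d\tau^2+\frac{dr^2}{r^2f}+r^2d\vec x_3^{\,2},\qquad f=1-\frac{\mu}{r^4}+\frac{q^2}{r^6}.\tag{1.1}$$

For a neutral scalar of dimension $\Delta$ at zero spatial separation, the stress-tensor and current (T+J) sector is

$$G_{\rm T+J}(\tau)=\tau^{-2\Delta}\sum_{n\ge0}L_n\tau^{2n},\tag{1.2}$$

where $L_{n+2}$ is the coefficient $\Lambda_n$ of [4]. The conjecture of [4] is that $G_{\rm T+J}\propto(\tau_c-\tau)^{-(2\Delta-b)}$ near the time shift $\tau_c(\mu,q)$. For general $q$, the evidence was a fit with $\tau_c$ put in by hand, in which $b$ varied smoothly from $2$ to $9/5$. It was also left open how coefficients polynomial in $q^2$ produce the term of order $(q^2)^{3/2}$ in $\tau_c$, which comes from the inner horizon.

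Related work is mostly in momentum space. The reflection coefficient at zero spatial momentum was computed for neutral branes in [5]. It was computed for charged branes in [6], which also found a Schwarzschild-like frequency window at small charge. Other approaches use quasinormal modes, null propagation and WKB methods [7–10].

Closest to this paper, Jia and Rangamani [11] identified a sublinear scaling of momentum with frequency in which reflection is governed by the Stokes multiplier of a near-singularity equation. They credit contemporaneous work of Valach; see also [12]. We use this idea. The value $9/5$ is suggested by the same kind of power counting, which we do not claim as new.

Power counting does not settle the conjecture. Setting $\vec x=0$ means integrating over all momenta. One must show that no other range of momenta dominates, and that the remaining oscillatory integral is nonzero. We do both, uniformly in the charge. To our knowledge, the proof, the charged amplitude and the interpolating function are new.

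The answer involves two oscillators,

$$\phi''=(w^3+E)\phi,\qquad\qquad \phi''+\frac{\phi'}{w}=\Big[\frac{(w^2-g)^3}{w^2}+E\Big]\phi.\tag{1.3}$$

Up to a common power of $w$, their solutions behave as $e^{\pm x}$, with $x=\frac25w^{5/2}$ and $x=\frac13w^3-\frac32gw$ respectively. Let $\phi_0\sim e^{-x}$ decay on the positive axis, and let $\phi_\pm\sim e^{x}$ decay in the adjacent upper and lower sectors. The Stokes multiplier $S$ is defined by

$$\phi_--\phi_+=iS\phi_0.\tag{1.4}$$

This gives entire functions $S_3(E)$ and $S_4(E,g)$. Put

$$I_3=\int_0^\infty\!\sqrt E\,S_3(E)\,dE,\qquad F(g)=\int_0^\infty\!\sqrt E\,S_4(E,g)\,dE,\qquad \mathcal N=\frac1{\Gamma(\Delta)\Gamma(\Delta-1)\sin\pi\Delta}.$$

Finally, at small $q$ let $\tau_{\rm an}=\tau_c+\beta_-/2$, where $\beta_-$ is the inverse temperature of the inner horizon. This is the part of $\tau_c$ that is analytic in $q^2$.

**Theorem.** *Fix $\mu>0$ and a non-integer $\Delta>1$. Let $n\to\infty$, with $q\ge0$ bounded and allowed to depend on $n$.*

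*(a) If $nq^3\to\infty$, in particular for any fixed $q>0$, then*

$$L_n=4\mathcal N I_3\,q^{3/5}\,n^{2\Delta-14/5}\,{\rm Re}\Big[\tau_c^{-2n}\Big((e^{-i\pi/6}\tau_c)^{9/5}+o(1)\Big)\Big].\tag{1.5}$$

*(b) If $2(n/\pi)^{2/3}q^2/\mu^{3/2}\to\gamma\in[0,\infty)$, then*

$$L_n=\frac{\pi^2}2\,\mathcal N\,n^{2\Delta-3}\,{\rm Re}\Big[\tau_{\rm an}^{-2n}\big(F(i\gamma)+o(1)\big)\Big].\tag{1.6}$$

*(c) We have $I_3>0$ and $F(0)>0$. As $\gamma\to\infty$,*

$$F(i\gamma)\sim2^{9/5}I_3\,(i\gamma)^{3/10}\,e^{-\pi(i\gamma)^{3/2}}.\tag{1.7}$$

It follows that the radius of convergence of (1.2) is exactly $|\tau_c|$. For $q>0$, as $\tau\to\tau_c$ along the radius,

$$\boxed{\;G_{\rm T+J}(\tau)\sim\frac{2^{14/5-2\Delta}\,e^{-3\pi i/10}\,\Gamma(2\Delta-\frac95)}{\Gamma(\Delta)\Gamma(\Delta-1)\sin\pi\Delta}\;\frac{I_3\,q^{3/5}}{(\tau_c-\tau)^{2\Delta-9/5}}\;}\tag{1.8}$$

Section 2 shows that $|\tau_c|/2$ is a shortest distance in a flat metric, and that spatial momentum increases this distance. Section 3 converts these facts into the theorem. Section 4 discusses the result, and two technical lemmas are proved in the appendices.

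In estimates we scale $\mu$ to $1$. The letters $c,C$ denote positive constants that are uniform for bounded $q$.

## 2 Bouncing geodesics in the charged black brane

### 2.1 The time shift as an integral along a ray

Write $z=1/r$ and $y=r^2$. The first quadrant of $z$ is the lower half-plane of $y$. On the ray $\ell=\{z=se^{i\pi/3},\ s\ge0\}$,

$$f=1+q^2s^6+\mu s^4e^{i\pi/3},\qquad {\rm Re}f\ge1.\tag{2.1}$$

Define

$$\xi_c=\int_\ell\frac{dz}f=Re^{i\theta_c},\qquad \tau_c=2i\bar\xi_c,\qquad \Xi=\{\pm\xi_c,\pm\bar\xi_c\}.\tag{2.2}$$

Along $\ell$ the argument of $dz/f$ lies in $(0,\pi/3)$, and hence so does $\theta_c$.

Below the extremal charge $q_{\rm ext}$, extend $\ell$ to a full line and close the contour. This gives the sum of three residues that defines $\tau_c$ in [4], with ${\rm Re}\,\tau_c=(\beta_+-\beta_-)/2$. By (2.1), the integral is real-analytic for all $q>0$. It therefore also equals the continuation through extremality used there.

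### 2.2 Turning points and a flat metric

Let $m^2=\Delta(\Delta-4)$ and $\nu=\Delta-2$. A mode with Euclidean frequency $\omega$ and momentum $k=\kappa\omega$ satisfies

$$4\partial_y(P\partial_y\phi)=\Big(\frac{\omega^2D}P+m^2y\Big)\phi,\qquad P=y^3-\mu y+q^2,\qquad D=y^3+\kappa^2P.\tag{2.3}$$

Set

$$\xi=\int_y^\infty\frac{\sqrt D}{2P}\,dy=\int_0^z\frac{\sqrt{1+\kappa^2f}}f\,dz,\qquad \psi=D^{1/4}\phi.\tag{2.4}$$

Then $\psi_{\xi\xi}=(\omega^2+V)\psi$, where

$$V=\frac{P^2}D\Big[\frac{P'D'}{PD}+\frac{D''}D-\frac54\frac{D'^2}{D^2}+\frac{m^2}6\frac{P''}P\Big]=\frac{\nu^2-\frac14}{\xi^2}-\sum_{j\ge1}u_j\,\xi^{2j-2}.\tag{2.5}$$

The line element $|d\xi|$ is a flat metric on the $y$-sphere (see [13] for such metrics). Its cone points are $y=\infty$ and the set $Z$ of zeros of $D$. Their angles add up to at most $10\pi$. The horizons lie at infinite distance.

Let $d(\kappa)$ be the distance from $\infty$ to $Z$. In the disc $B_d=\{|\xi|<d\}$, the inverse function $y(\xi)$ is meromorphic, even, and real on both axes. It omits the zeros of $P$ and $D$. The radii of the disc are the geodesics leaving $y=\infty$.

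The metric and $Z$ are invariant under $y\to\bar y$. Any path can therefore be *folded* into the closed lower half-plane without changing its length. A shortest path has no corners. Up to conjugation, it thus either lies in the open lower half-plane or runs along the real axis.

**Lemma 1.** *Let $\kappa=0$.*

*(i) We have $d=R$, and the only points of $|\xi|=R$ at which $y(\xi)$ reaches $Z=\{0\}$ are those of $\Xi$.*

*(ii) If $\xi\in B_R$ and $y(\xi)$ is at flat distance $\delta$ from $0$, then ${\rm dist}(\xi,\Xi)\le C\delta$.*

*Proof.* (i) The imaginary $z$-axis contains a zero of $f$. So does the real axis if $q\le q_{\rm ext}$. For $q>q_{\rm ext}$ the real axis is longer than $\ell$, because $|f(se^{i\pi/3})|>f(s)$. A shortest path therefore lies in the open quadrant, and ends at a point with $0<\arg\xi<\pi/2$.

For $q\le q_{\rm ext}$ the open quadrant contains no zero of $f$, so this endpoint is $\xi_c$. For $q>q_{\rm ext}$ it contains one. This zero lies below $\ell$, since it does so at $\mu=0$ and cannot cross $\ell$. A simple path passing below the zero would give a real $\xi$. The path thus passes above it and again gives $\xi_c$.

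(ii) By symmetry take $\xi$ in the first quadrant. We may also assume that $\delta$ is small. Follow the radius to $\xi$, continue to $Z$ along a path of length $\delta$, and fold. By (i) and compactness the result is close to the shortest path, so its integral of $dz/f$ is $\xi_c$.

Let $s$ be the total length of the reflected parts of the radius. Their directions lie outside the open first quadrant. Projecting onto $\xi_c$ gives

$$R\le(R-s)+s\max(\cos\theta_c,\sin\theta_c)+\delta.$$

Hence $s\le C\delta$, and $|\xi-\xi_c|\le2s+\delta$. ∎

The next lemma is proved in Appendix A. Its constant stays finite when turning points collide with each other or approach a horizon.

**Lemma 2.** *The function $y(\xi)$ has no pole in $0<|\xi|\le d$. There is a constant $M$, depending only on $\Delta$, such that on every circle $|\xi|=\rho\in[d/2,d)$ and for every $h>0$,*

$$|V|\le\frac M{(d-\rho)^2},\qquad \oint\min(|V|,h)\,|d\xi|\le M\sqrt h.\tag{2.6}$$

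*Moreover, $|u_j|\le Mj\,d^{-2j}$ for all $j$.*

### 2.3 Nonzero spatial momentum

**Lemma 3.** *The distance $d(\kappa)$ is continuous and nondecreasing, and $d(\kappa)\ge c\kappa$. There is a $\kappa_0>0$ such that*

$$d(\kappa)\ge R+\frac{c\,\kappa^2}{\max\{\kappa^{1/2},(\kappa q)^{1/3}\}},\qquad 0<\kappa\le\kappa_0.\tag{2.7}$$

*Proof.* Lower semicontinuity of $d$ in $(\kappa,q)$ follows from continuous dependence of $y(\xi)$ on the parameters. At a point of $Z$, the factor $D^{1/4}$ vanishes as a power $\sigma\in(0,1)$ of the flat distance. So $V$ diverges there as $\sigma(\sigma-1)$ times an inverse square, and $d$ is exactly the radius of convergence of (2.5). The $u_j$ are continuous in the parameters, so their uniform bound in Lemma 2 gives upper semicontinuity.

Exclude the finitely many $\kappa$ for which $D$ has a multiple zero. Take a shortest path, ending at $y_*\in Z$ with $\xi_*=de^{i\theta}$. A straight segment between cone points, with none in its interior, persists under small deformations. Thus $d(\kappa')\le|\xi_*(\kappa')|$ for nearby $\kappa'$. By (2.4),

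$$\partial_\kappa\xi_*=\kappa X_*,\qquad X_*=X(y_*),\qquad X(y)=\int_y^\infty\frac{dy}{2\sqrt D}.$$

It follows that

$$\liminf_{\epsilon\to0^+}\frac{d(\kappa)-d(\kappa-\epsilon)}\epsilon\ge\kappa\,{\rm Re}(e^{-i\theta}X_*).\tag{2.8}$$

A shortest path along the real axis must start from $+\infty$, because from $-\infty$ it meets a zero of $P$ first. In that case $\theta=0$ and $X_*>0$.

Otherwise $0<\theta<\pi/2$, and $X$ starts into the open first quadrant. The inverse $y(X)$ is a Weierstrass function with real invariants, so it is real on both axes. Since ${\rm Im}\,y<0$ along the path, $X$ cannot cross an axis. Therefore

$${\rm Re}(e^{-i\theta}X_*)\ge|X_*|\min(\cos\theta,\sin\theta)>0.$$

Together with continuity, this proves monotonicity.

As $\kappa\to0$, Lemma 1(i) and continuity give $\theta\to\theta_c$, uniformly for bounded $q$. All zeros of $D$ satisfy $|y|\le y_1=C\max\{\kappa,(\kappa q)^{2/3}\}$. While $|y|\ge y_1$ we have $|dz/dX|=|D/y^3|^{1/2}\le C$. Following the straight segment from $0$ to $X_*$ then shows that $|X_*|\ge cy_1^{-1/2}$. Integrating (2.8) gives (2.7).

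Finally, $|d\xi|\ge c\kappa|dz|$ on a fixed disc about $z=0$ that contains no turning point. Hence $d\ge c\kappa$. ∎

## 3 The singularity from the OPE

### 3.1 Holographic calculation of the coefficients

The T+J sector is fixed by the near-boundary expansion [14]. We use its standard momentum-space form: it is the term-by-term Fourier transform of the large-momentum expansion of the holographic correlator [5,15].

The formal decaying solution has the heat-kernel form

$$\psi=\xi^{\nu+1/2}\int_0^\infty\frac{ds}{s^{\nu+1}}\,e^{-\omega^2s-\xi^2/4s}\sum_{a,b\ge0}c_{a,b}\,\xi^{2a}s^b.$$

Substituting it into the wave equation gives $c_{a,0}=\delta_{a0}$ and

$$(b+2a)c_{a,b}=4(a+1)(a+1+\nu)c_{a+1,b-1}+\sum_{j\ge1}u_j\,c_{a+1-j,b-1}.\tag{3.1}$$

Write $a_n(\kappa)=c_{0,n}$. At small $\xi$, the source term of $\psi$ is $4^\nu\Gamma(\nu)\xi^{1/2-\nu}$. The response term is $\xi^{1/2+\nu}\sum_na_n\Gamma(n-\nu)\omega^{2\nu-2n}$. Using $\xi\simeq\sqrt{1+\kappa^2}\,z$ and normalising the identity contribution to one, we get

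$$G(\omega,k)\simeq\frac{\pi^2}{4^\nu\Gamma(\Delta)}(1+\kappa^2)^\nu\sum_na_n(\kappa)\,\Gamma(n-\nu)\,|\omega|^{2\nu-2n}.$$

The Fourier transform at $\vec x=0$ is then

$$L_n=\frac{(-1)^n4^{1-\Delta}\,\Gamma(n-\nu)}{\Gamma(\Delta)\Gamma(2n-2\Delta+1)\sin\pi\Delta}\int_0^\infty\kappa^2(1+\kappa^2)^\nu a_n(\kappa)\,d\kappa.\tag{3.2}$$

The integral converges for $n>\Delta-\frac12$. For smaller $n$ it is defined by continuation in $\Delta$.

As a check, put $t=\kappa^2/(1+\kappa^2)$. Then $u_1=0$ and

$$u_2=\frac{\mu m^2(3-4t)}{5(1+\kappa^2)^2},\qquad u_3=-\frac{q^2[30t-18+m^2(5-6t)]}{7(1+\kappa^2)^3}.$$

The recursion gives $a_2=\frac23(1+\nu)u_2$ and $a_3=\frac8{15}(1+\nu)(2+\nu)u_3$. Equation (3.2) yields

$$L_2=\frac{\Delta\mu}{40},\qquad L_3=\frac{\Delta(9+11\Delta-5\Delta^2)\,q^2}{840(\Delta-2)(\Delta-3)},$$

which are the coefficients $\Lambda_0$ and $\Lambda_1$ of [4].

### 3.2 Large orders of the recursion

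Define

$$A_n=\frac{4^n\,\Gamma(n)^2\,\Gamma(n+1+\nu)}{\Gamma(2n)\,\Gamma(1+\nu)}.$$

The following lemma is proved in Appendix B.

**Lemma 4.** *(i) If $|u_j|\le Mj\,d^{-2j}$ for all $j$, then $|a_n|\le CA_nd^{-2n}$, where $C$ depends only on $M$ and $\nu$.*

*(ii) Let the potential depend on $n$ and satisfy this hypothesis with $d=R$. Suppose that $\theta_c$ stays in a compact subset of $(0,\pi/2)$. Suppose also that, uniformly for $j\le n$,*

$$u_j=8n\,{\rm Re}\big[\xi_c^{-2j}v(j/n)\big]+o(n)R^{-2j},\tag{3.3}$$

*with $v$ continuous. Then*

$$\frac{a_n}{A_n}=\frac1\pi{\rm Re}\big[\xi_c^{-2n}S[v]\big]+o(R^{-2n}),\tag{3.4}$$

*where, with $t_0=0$ and $t_k=1$,*

$$S[v]=2\pi\sum_{k\ge1}\int_{0<t_1<\dots<t_{k-1}<1}\ \prod_{l=1}^kv(t_l-t_{l-1})\prod_{l=1}^{k-1}\frac{dt_l}{t_l(1-t_l)}.\tag{3.5}$$

The series (3.5) is the Born series of a Stokes multiplier. To see this, consider

$$\psi''=(1+\mathcal U)\psi,\qquad \mathcal U(x)=-4\int_0^\infty v(t)e^{-2tx}dt,\tag{3.6}$$

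with $\mathcal U$ integrable on the line ${\rm Re}\,x=1$. The solution $\psi_+\sim e^x$ at $1+i\infty$ obeys the Volterra equation

$$\psi_+(x)=e^x+\int_x^{1+i\infty}\sinh(x'-x)\,\mathcal U(x')\psi_+(x')\,dx',$$

whose iteration converges. Multiplication by $\mathcal U$ is convolution with $-4v$. The integral kernel multiplies $e^{(1-2t)x}$ by $-1/[4t(1-t)]$.

The coefficient of $e^{-x}$ at $1-i\infty$ is $\frac12\int e^x\,\mathcal U\psi_+dx$. This integral selects $t=1$, and it equals $-iS[v]$. Hence $\psi_--\psi_+=iS[v]\psi_0$, as in (1.4).

### 3.3 The region near the singularity

Let $q=q_n$ be bounded. Define a complex frequency $\omega$, a scale $\eta>0$ and a scaled momentum $K$ by

$$\omega=\frac n{\xi_c},\qquad |\omega|\,\eta^{5/2}=q^2+\eta,\qquad \kappa^2=\frac{K\eta^{1/2}}{|\omega|}=\frac{K\eta^3}{q^2+\eta}.\tag{3.7}$$

Then $\eta\to0$. It suffices to prove the theorem along subsequences on which $q$ converges and $q^2/(q^2+\eta)\to\alpha\in[0,1]$.

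Put $y=\eta Y$ and $x=\omega(\xi_c-\xi)$. At fixed $K$, equation (2.3) tends to

$$4\partial_Y(p\,\partial_Y\phi)=e^{-2i\theta_c}\Big(\frac{Y^3}p+K\Big)\phi,\qquad p=\alpha-(1-\alpha)Y.\tag{3.8}$$

Along $\ell$, dominated convergence based on (2.1) gives

$$x\to\frac{e^{-i\theta_c}}2\Big[\int_0^Y\frac{Y^{3/2}\,dY}p-\int_Y^\infty\frac{K\,dY}{\sqrt{Y^3+Kp}+Y^{3/2}}\Big].\tag{3.9}$$

In this coordinate, (3.8) takes the form $\psi''=(1+\mathcal U)\psi$. Let $\mathcal S(K)$ be its Stokes multiplier, normalised by $e^{\pm x}$.

**Proposition.** *Along such a subsequence,*

$$L_n=4\mathcal N\,n^{2\Delta-1}\Big(\frac{\eta^{1/2}}{|\omega|}\Big)^{3/2}{\rm Re}\Big[\bar\tau_c^{-2n}\Big(\int_0^\infty\!\sqrt K\,\mathcal S(K)\,dK+o(1)\Big)\Big].\tag{3.10}$$

*Proof. Step 1: convergence of the potential.* Fix $K$. We first check that $\ell$ selects the same branch of $y(\xi)$ as the disc.

At $\kappa=0$, all tangent directions of $\xi(\ell)$ lie within an angle $\pi/3$. Hence $R-|\xi|\ge\frac12|\xi_c-\xi|$ on this curve. On the part $|Y|\ge Y_1\ge1$, this margin is at least $cY_1^{3/2}/n$. Turning on $\kappa$ displaces $\xi$ by

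$$\Phi(z)=\int_0^z\frac{\kappa^2\,dz}{1+\sqrt{1+\kappa^2f}},\qquad |\Phi|\le\kappa^2|z|=\frac{KR}{n|Y|^{1/2}}.\tag{3.11}$$

For large $Y_1$, this part of $\ell$ is therefore mapped into $B_R$, and $B_R\subset B_d$ by Lemma 3.

It follows that $V/\omega^2\to\mathcal U$ near a point $x(Y)$ with $|Y|>Y_1$. By (2.6), the functions $V/\omega^2$ are locally bounded on ${\rm Re}\,x>0$. Vitali's theorem extends the convergence to that half-plane. By (2.6) and Fatou's lemma, $\mathcal U$ is integrable on ${\rm Re}\,x=1$.

*Step 2: localisation.* Consider the circle $|\xi|=R(1-1/n)$. Choose a large constant $H\ne\alpha/(1-\alpha)$. On $|y|\ge H\eta$,

$$|\kappa^2f|\le\kappa^2+K/H^2+K/H^3\le\tfrac12.$$

In this region $\Phi$ is holomorphic in $z$, and $|\Phi|<R/n$.

Follow a radius out to the circle. As long as $|y|\ge H\eta$, the point $\xi-\Phi$ lies in $B_R$ and $y(\xi;\kappa)=y(\xi-\Phi;0)$. The curve $|y|=H\eta$ stays away from the inner horizon on the scale $\eta$, so at $\kappa=0$ its points are within flat distance $O(1/n)$ of $y=0$. By Lemma 1(ii), a radius that reaches this curve ends within $C_H/n$ of $\Xi$.

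Outside these four windows we thus have $|y|>H\eta$. Also $y$ is bounded there, independently of $H$ and $n$. Indeed, $y(\,\cdot\,;0)$ is small near $\Xi$ and, by Lemma 2, has no pole on the rest of $|\xi|=R$. Equation (2.5) now gives

$$|V|\le C\,\frac{(q^2+|y|)^2}{|y|^5}\le\frac{Cn^2}{H^3}.$$

By (2.6), this part of the circle contributes at most $CnH^{-3/2}$ to $\oint|V||d\xi|$.

Now use $u_j=-\frac1{2\pi i}\oint V\xi^{1-2j}d\xi$. Apply Step 1 inside the windows, and then let $H\to\infty$. The result is (3.3), with

$$v(t)=-\frac1{4\pi i}\int_{1-i\infty}^{1+i\infty}\mathcal U(x)\,e^{2tx}dx.$$

This is the inverse of (3.6). Lemma 4(ii) therefore gives (3.4) with $S[v]=\mathcal S(K)$.

*Step 3: the momentum integral.* From (3.7), $\kappa^2\le K\eta^2$ and $\kappa^2q^2\le K\eta^3$. For $K\ge1$ and $\kappa\le\kappa_0$, inequality (2.7) becomes $n(d-R)\ge cK^{3/4}$. Lemmas 2 and 4(i) then give

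$$R^{2n}|a_n|/A_n\le Ce^{-cK^{3/4}},\qquad \kappa\le\kappa_0.\tag{3.12}$$

For $\kappa\ge\kappa_0$ we have $d\ge\max(R+c,c\kappa)$, so this range is exponentially suppressed in (3.2). Dominated convergence now applies to the integral over $K$.

By Stirling's formula, $A_n$ times the prefactor in (3.2) is asymptotic to $8\pi\mathcal N(-4)^{-n}n^{2\Delta-1}$. Since $-4\xi_c^2=\bar\tau_c^{\,2}$, we obtain (3.10). ∎

### 3.4 Nonzero charge

The hypothesis of part (a) means that $\alpha=1$, so $p=1$. Set

$$Y=4^{1/5}e^{i(2\theta_c-4\pi)/5}\,w,\qquad E=4^{-3/5}e^{\frac{6i}5(\pi/3-\theta_c)}K.$$

Then (3.8) is the cubic oscillator, and (3.9) becomes $x=\frac25w^{5/2}+o(1)$. Note that $0<\arg E<2\pi/5$.

We need the following published facts.

- The function $S_3$ is entire of order $5/6$, with $S_3(0)=2\cos\frac\pi5$. It satisfies $S_3(\zeta E)S_3(\zeta^{-1}E)=1+S_3(E)$, where $\zeta=e^{2\pi i/5}$ [16,17].
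- Its zeros $E_j$ are the eigenvalues of $-\partial_x^2+ix^3$. They are real and positive [18], and $E_j\sim{\rm const}\cdot j^{6/5}$ [16].

Put $T(E)=S_3(-E)=S_3(0)\prod_j(1+E/E_j)$. This function is positive for $E\ge0$. Its reciprocal is holomorphic in $|\arg E|<3\pi/5$, and decays as $e^{-c|E|^{5/6}}$ in closed subsectors. Applying the functional relation twice gives

$$S_3(E)=\frac1{T_+}+\frac1{T_-}+\frac1{T_+T_-},\qquad T_\pm=T(e^{\pm i\pi/5}E).\tag{3.13}$$

Hence $S_3$ decays in $|\arg E|<2\pi/5$, and we may rotate the contour in (3.10):

$$\int_0^\infty\sqrt K\,\mathcal S\,dK=2^{9/5}e^{-\frac{9i}5(\pi/3-\theta_c)}I_3.$$

Also $(\eta^{1/2}/|\omega|)^{3/2}\sim q^{3/5}(|\tau_c|/2n)^{9/5}$ and $\arg\tau_c=\pi/2-\theta_c$. This proves (1.5).

The integrand of $I_3$ changes sign infinitely often. However, rotating the contours in the first two terms of (3.13) gives

$$I_3=2\cos\frac{3\pi}{10}\int_0^\infty\frac{\sqrt E\,dE}{T(E)}+\int_0^\infty\frac{\sqrt E\,dE}{|T(e^{i\pi/5}E)|^2}>0.\tag{3.14}$$

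To obtain (1.8), use $\sum_nn^{s-1}u^n\sim\Gamma(s)(1-u)^{-s}$ as $u\to1^-$, with $s=2\Delta-\frac95>0$ and $u=\tau^2/\tau_c^2$. The conjugate term of (1.5) gives a bounded sum, and the remainder gives $o\big((1-u)^{-s}\big)$. All powers of $\tau_c$ cancel.

At large $q$, the coefficient of $\tau_c^{-2n}$ in $\Lambda_n=L_{n+2}$ becomes a positive multiple of $-\mathcal Nq^{4/3}e^{i\pi/3}$. This reproduces the sign, power and phase fitted in [4].

### 3.5 Small charge and the inner horizon

The hypothesis of part (b) means that $\alpha<1$. Then $\theta_c\to\pi/4$, $R^2\to\pi^2/8$ and $q^2|\omega|^{2/3}\to\gamma$. The substitutions

$$y=q^2-i|\omega|^{-2/3}w^2,\qquad E=\kappa^2|\omega|^{4/3}$$

turn the limiting equation (3.8) into the second oscillator in (1.3), with $g=-i\gamma$. Expanding (3.9) at large $w$ gives

$$x=\tfrac13w^3-\tfrac32gw+\tfrac\pi2g^{3/2}+o(1).$$

The constant term changes the normalisation of the solutions, so that $\mathcal S=e^{\pi g^{3/2}}S_4(E,g)$.

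On the other hand, $\beta_-\sim2\pi q^3$ implies

$$\tau_c^{-2n}\,e^{\pi(i\gamma)^{3/2}}=\tau_{\rm an}^{-2n}\,(1+o(1)).\tag{3.15}$$

Insert both facts into (3.10) and use $\overline{F(g)}=F(\bar g)$. This proves (1.6). The convergence of the integral defining $F(i\gamma)$ follows from (3.12).

At $g=0$, write $S_4(E)=S_4(E,0)$. This function has order $3/4$ and $S_4(0)=2$, and its zeros grow as $j^{4/3}$ [17]. The zeros are real and positive, by the case $M=2$, $l=-\frac12$ of [18].

The three multipliers $S_4(e^{2\pi ik/3}E)$ generate the monodromy about $w^2=0$, whose trace is $2$. This says that their product minus their sum equals $2$. Put $T_\pm=S_4(-e^{\pm i\pi/3}E)$ and $Q=T_+T_-$. Then

$$S_4(E)=\frac1{T_+}+\frac1{T_-}+\frac{2Q+T_++T_-}{Q(Q-1)}.$$

After rotation of the contours, the first two terms contribute to $F(0)$ with coefficient $2\cos\frac\pi2=0$. The last term is positive for $E>0$, since the product formula gives $Q=|T_+|^2\ge4$. Hence $F(0)>0$.

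In particular, the neutral prefactor that was fitted in [3] is exactly

$$c(\Delta)=\frac{\pi^2\,4^{\Delta-2}\,F(0)}{\Gamma(\Delta)\Gamma(\Delta-1)\sin\pi\Delta}.$$

It remains to prove (1.7). Take any sequence $\gamma_k\to\infty$. For each $k$, choose $n_k$ and $q_k\le1/k$ corresponding to $\gamma_k$. Take $n_k$ so large that the errors in (1.6) and (3.15) are negligible at both orders $n_k$ and $n_k+1$.

Part (a) also applies to this sequence. The phases of $\tau_c^{-2n}$ at consecutive orders differ by nearly $\pi/2$, so the two real parts determine the complex amplitude. Equating (1.5) and (1.6) gives

$$e^{\pi(i\gamma)^{3/2}}F(i\gamma)\sim2^{9/5}I_3\,(i\gamma)^{3/10}.$$

This completes the proof of the theorem. ∎

## 4 Discussion and outlook

The exponent $b(\mu,q)$ is a step function of the charge. The smooth curve fitted in [4] is therefore not its asymptotic value. The OPE follows the neutral law for $n\ll\mu^{9/4}/q^3$ and the charged law for $n\gg\mu^{9/4}/q^3$, so a fit at finite order mixes the two at small charge.

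The theorem also explains the non-analytic term. In (1.6), both $\tau_{\rm an}$ and the integrand of $F$ are analytic in $q^2$. The natural expansion parameter is $q^2n^{2/3}$, which is the combination observed in [4]. It was proposed there that resumming such terms generates the inner-horizon shift. Equation (1.7) shows how this happens: the factor $e^{-\pi(i\gamma)^{3/2}}$ converts $\tau_{\rm an}^{-2n}$ into $\tau_c^{-2n}$.

The mass drops out of the amplitude in (1.8), because only the term $q^2/r^6$ of $f$ survives near $r=0$. The boundary data thus measure the strength of the timelike singularity as well as its position. The same formula holds whether or not horizons hide it.

We have determined only the leading term, with $\tau_c$ approached from inside the disc of convergence. The constants $I_3$ and $F(0)$ are given as convergent integrals, and we have no closed form for them. Subleading terms, continuation beyond the disc, nonzero spatial separation and other dimensions are not treated here.

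## Appendix A. A uniform bound on the potential

We prove Lemma 2. Since $y_\xi^2=4P^2/D$, an equality $y(\xi_1)=y(\xi_2)$ implies $y(\xi_1+s)=y(\xi_2\pm s)$. Call $\lambda$ a period if $y(\xi+\lambda)=y(\xi)$ on a nonempty open subset of $B_d\cap(B_d-\lambda)$. The identity then holds on all of this convex set.

**No return to the boundary.** Suppose $y$ has a pole at $\xi_0$, with $0<|\xi_0|\le d$. If $\xi_0$ lies on an axis, then $y$ is real and monotonic between consecutive poles on that axis. It therefore passes through a real zero of $P$, which is impossible.

Otherwise $\xi_0$ and $\bar\xi_0$ are independent periods. Their fundamental parallelogram, with vertices $\pm{\rm Re}\,\xi_0$ and $\pm i\,{\rm Im}\,\xi_0$, lies in $B_d$. So $y$ extends to a nonconstant elliptic function that omits the zeros of $P$. This is also impossible.

**Bounded valence.** A period with $0<|\lambda|<d$ would give a pole at $\lambda$, so there is none. Points with equal $y$ and $y_\xi$ are therefore at least $d$ apart, and $B_d$ contains at most six of them. Thus $y$ takes each value at most twelve times in $B_d$.

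**The pointwise bound.** Let $\delta(\xi)$ be the smaller of $d$ and the flat distance from $y(\xi)$ to $Z\cup\{\infty\}$. This function is 1-Lipschitz, and $\delta\ge\min(|\xi|,d-|\xi|)$. The function $y$ extends holomorphically to the disc $B(\xi,\delta)$. There it omits the zeros of $P$ and $D$, and so $y_\xi\ne0$.

We claim that $y$ is injective on $B(\xi,\delta/10)$. Suppose $y(\xi_1)=y(\xi_2)$ at two distinct points of this disc. The minus sign above would make $y_\xi$ vanish at their midpoint. The plus sign gives a translation symmetry of length less than $\delta/5$. Since $B(\xi,\delta)\cap B_d$ contains a disc of radius $\delta/2$, this translation would be a period shorter than $d$. Both cases are excluded.

Koebe's quarter theorem now gives

$$\frac{|y_\xi|}{|y-e|}\le\frac{40}\delta$$

for every zero $e$ of $P$ or $D$. By (2.5), $V$ is a quadratic form in the quantities $y_\xi/(y-e)$, with coefficients that depend only on $m^2$. Hence $|V|\le C/\delta^2$, which implies the first inequality in (2.6).

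**The integrated bound.** Every point is joined to its nearest cone point by a straight segment. The $t$-neighbourhood of the cone points therefore has area at most $5\pi t^2$. Its preimage in $B_d$ has area at most $60\pi t^2$.

Let $l(t)$ be the length of the set $\{|\xi|=\rho,\ \delta\le t\}$. For $t\le d/4$, draw a radial segment of length $t$ inward from each point of this set. These segments cover an area of at least $t\,l(t)/2$, on which $\delta\le2t$. Hence $l(t)\le Ct$. For $t>d/4$ the same bound is trivial. Therefore

$$\oint\min(|V|,h)\,|d\xi|\le\int_0^hl\big(\sqrt{C/a}\big)\,da\le M\sqrt h.$$

Finally, take $\rho=d(1-1/2j)$ and $h=M/(d-\rho)^2$. Cauchy's formula gives $|u_j|\le Mj\,d^{-2j}$, after enlarging $M$. ∎

## Appendix B. Solving the recurrence relation

We prove Lemma 4. For $0\le b\le N$, define

$$e_{N,b}=4^{-b}c_{N-b,b}\prod_{i=1}^b\frac{2N-i}{(N-i+1)(N-i+1+\nu)}.$$

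Then $e_{N,0}=\delta_{N0}$ and $a_n/A_n=n\,e_{n,n}$. The recursion (3.1) becomes

$$e_{N,b}-e_{N,b-1}=\sum_{N'=b-1}^{N-1}\frac{u_{N-N'}\,\Pi(N,N',b)}{4N(N+\nu)}\,e_{N',b-1},\tag{B.1}$$

where

$$\Pi(N,N',b)=\prod_{i=1}^{b-1}\frac{(2N-i)(N'-i+1)(N'-i+1+\nu)}{(2N'-i)(N-i)(N-i+\nu)}.$$

All factors are positive because $\nu>-1$. We bound $\Pi$ in three steps.

1. Replacing $2N-i$ by $2N-2-i$ changes the product by a telescoping factor of at most $4$.
2. The ratio $(2s-i)/(s-i+1)$ is nonincreasing in $s$ for $i\ge2$, and lies in $[1,2]$ for $i=1$. We compare its values at $s=N-1$ and $s=N'$.
3. Each remaining factor is at most $(N'+\nu)/(N-1+\nu)$.

Since $b\le N$, we conclude that

$$\Pi(N,N',b)\le C\Big(\frac{N'+\nu}{N+\nu}\Big)^{b-1}.\tag{B.2}$$

At fixed $b$ and large $N,N'$, we also have $\Pi\sim(N'/N)^{b-1}$.

Iterating (B.1) gives a sum over chains $0=N_0<N_1<\dots<N_k=n$ and $1=b_1<\dots<b_k$. By (B.2), the sum over each gap $b_{l+1}-b_l\ge1$ is dominated by a geometric series with sum $(N_l+\nu)/(n-N_l)$. Therefore

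$$n\,e_{n,n}=\frac1n\sum_{k\ge1}\ \sum_{0<N_1<\dots<N_{k-1}<n}W\,\prod_{l=1}^k\frac{u_{N_l-N_{l-1}}}4\prod_{l=1}^{k-1}\frac1{N_l(n-N_l)},\tag{B.3}$$

with weights $0\le W\le C^k$. By dominated convergence, $W\to1$ when the ratios $N_l/n$ tend to distinct points $t_l\in(0,1)$.

For part (i), write $j_l=N_l-N_{l-1}$. If $N_l\le n/2$, use $j_l\le N_l$. If $N_l>n/2$, use $j_{l+1}\le n-N_l$. No index is used twice, and the one left over satisfies $j\le n$. Hence

$$\frac1n\prod_{l=1}^kj_l\prod_{l=1}^{k-1}\frac1{N_l(n-N_l)}\le\Big(\frac2n\Big)^{k-1}.$$

There are at most $n^{k-1}/(k-1)!$ chains of length $k$. The $k$-th term of (B.3) is thus at most $d^{-2n}(CM)^k/(k-1)!$. Summing over $k$ proves (i).

For part (ii), the same bound allows us to take the limit at fixed $k$. It also allows us to discard a small neighbourhood of the boundary of the simplex. Insert (3.3), and expand each real part into two conjugate terms.

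The terms containing only $\xi_c$, or only $\bar\xi_c$, are Riemann sums. They give $\xi_c^{-2n}S[v]/2\pi$ and its conjugate. Every mixed term contains a factor $e^{\pm4i\theta_cN_l}$ for some $l<k$, multiplying a continuous function of the $t_l$. Since $e^{4i\theta_c}$ stays away from $1$, these sums are $o(R^{-2n})$. This proves (3.4). ∎
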